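\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\W}{\mathbb W}
\newcommand{\x}{\mathbf x}
\newcommand{\ii}{\mathrm i}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ucal}{\mathcal U}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
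\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Signature SDEs and the rigidity of affine lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which signature SDEs can be represented, or approximated, by affine processes. The approximating processes may have any dimension, any state space, and jumps. We show that a functional of a signature SDE, or of any hypoelliptic real-analytic diffusion, is a limit in probability of linear functionals of affine processes if and only if it is a linear image of a finite dimensional affine diffusion. For the signature of a $d$-dimensional process, $1+d+d^2$ coordinates suffice, and this is sharp. Thus polynomial processes are universal and affine processes are not. We obtain the same bound for the volatility structure of a signature SDE that is infinitely divisible as a process, which covers limits in law of affine processes on canonical state spaces. Finally, for functionals with light tails, the tensor algebra Riccati equation gives a globally convergent transform formula on a set of arguments of positive measure only in the Gaussian case.
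\end{abstract}

\noindent\textbf{Keywords:} signature SDEs; affine processes; Markovian lifts; zeros of characteristic functions; infinitely divisible diffusions\\
\textbf{MSC (2020):} 60L10; 60J60; 60E10; 60E07

\tableofcontents

\section{Introduction}

A Markov process is affine if the logarithm of its Fourier transform is an affine function of the initial state \cite{DFS}. This property is often hidden in the variables in which a model is first written. The L\'evy area becomes part of an affine process when one adds the Brownian motion and its squared norm. The rough Heston model does so when one adds the forward variance curve \cite{ALP,CT}. It is natural to ask how many models can be reached by enlarging the state, and then passing to limits.

Cuchiero, Svaluto-Ferro and Teichmann \cite{CST} proposed a far-reaching answer. They consider \emph{signature SDEs}
\begin{equation}\label{sig}
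dX_t=b(\X_t)\,dt+\sqrt{a(\X_t)}\,dB_t,\qquad X_0=x_0\in\R^d,\tag{Sig-SDE}
\end{equation}
where $\X$ is the signature of $X$ (the \emph{autonomous} case) or of $(t,X_t)$ (the \emph{time-extended} case), and $a,b$ are entire maps, that is, convergent linear series in $\X$. They show that the generator of $\X$ has affine form. Since linear maps of the signature approximate continuous path functionals, this suggests that affine and polynomial processes are \emph{universal}. Their transform formula
\begin{equation}\label{formula}
\E_\x[\exp\langle\mathbf u,\X_t\rangle]=\exp\langle\boldsymbol\psi(t),\x\rangle
\end{equation}
assumes that a Riccati equation in the extended tensor algebra has a solution $\boldsymbol\psi$ with values in the entire maps.

For polynomial processes universality holds. The truncated signature of $(t,B_t)$ is a polynomial diffusion, and its linear functionals approximate the solutions of smooth SDEs in probability, see \cite{CGS}. We settle the corresponding question for affine processes. Our main result, Theorem~\ref{main}, contains the following statement.

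\begin{theorem}\label{A}
Let $X$ solve \eqref{sig} with $a(\X_0)$ positive definite, and let $f$ be a vector of entire maps. Then $f(\X)$ is a limit in probability of linear functionals of affine processes if and only if it is a linear image of a finite dimensional affine diffusion.

In the autonomous case this diffusion can be chosen time-homogeneous with at most $1+d+d^2$ coordinates, the constant included. The bound is attained by the Brownian signature up to level two.
\end{theorem}

Here ``affine'' means that the transform formula holds, and only a weak consequence of it is used (Definition~\ref{family}). Nothing is assumed about the dimension, state space or paths of the approximating processes. They need not be built from the signature, and no expansion is required to converge. So infinitely many factors and limits produce nothing beyond the classical finite dimensional models. The example of Brownian motion with its L\'evy area in \cite{CST} is the largest possible one.

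The theorem holds for all hypoelliptic real-analytic diffusions, and it comes with an algebraic test. For instance, the log-price of a signature volatility model \cite{AG} can be approximated if and only if its volatility is Gaussian, and that of the rough Bergomi model cannot.

For affine processes on the canonical state spaces $\R_+^m\times\R^l$, a similar rigidity holds under convergence in law. These processes are infinitely divisible \cite[Theorem 2.15]{DFS}, and hence so are all limits of their linear images.

\begin{theorem}\label{B}
Let $X$ solve an autonomous signature SDE with $a(\X_0)$ positive definite. If the finite dimensional distributions of $X$ are infinitely divisible, then $X$ is part of a process with at most $1+d+d^2$ coordinates whose diffusion matrix is linear in these coordinates. For $d=1$ the function $a$ is affine.
\end{theorem}

One might still hope that \eqref{formula} holds for most arguments. The third result excludes this for light tails, and needs no nondegeneracy.

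\begin{theorem}\label{Cthm}
Let $(\P_\x)$ be a Markov family of solutions of \eqref{sig}, indexed by all group-like initial values $\x$. Let $f$ be a real entire map and $Y_t=f(\X_t)$. Suppose that $\sup_{t\le T}\E_\x[\exp|Y_t|^p]<\infty$ for some $p>1$ and every $\x$. Suppose also that for each $t\le T$, and all $\lambda\in\R$ in a set of positive Lebesgue measure, $\x\mapsto\E_\x[e^{\ii\lambda Y_t}]$ is the exponential of an entire map. Then $Y_t$ is Gaussian under every $\P_\x$, for every $t\le T$.
\end{theorem}

The tail condition holds for $Y_t=\xi\cdot X_t$ when $a$ and $b$ are bounded, which is the class for which \cite{CST} proves existence of solutions.

The closest earlier work is that of Abi Jaber, Attal and Sotnikov \cite{AAS}. For a class of functionals of the Brownian signature they solve the Riccati equation with a locally convergent series, and they exhibit complex zeros that prevent global convergence. That obstruction concerns one lift of one process, whereas Theorem~\ref{A} concerns all lifts and their limits. Our results contradict neither their local formulas nor the conditional theorems of \cite{CST}. Rigidity is also known in term structure theory. Filipovi\'c \cite{F} showed that consistent exponential-polynomial bond prices have essentially degree at most two, and finite dimensional realizations are typically affine \cite{FT}. We go in the opposite direction to the latter result, from the affine property to finite dimension. Infinitely divisible diffusions go back to Shiga and Watanabe \cite{SW}, and infinitely divisible semimartingales are studied in \cite{BR}.

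The proof of Theorem~\ref{A} has three steps. First, limits of affine functionals are stable under taking drift and quadratic variation. These are the operations behind the cumulant expansions of \cite{FGR}. Second, on a small time scale their characteristic functions contain the Bargmann transform of the gradient of a functional. It can have no zeros, so the gradient is Gaussian. This use of Hadamard factorization is borrowed from Hudson's theorem on nonnegative Wigner functions \cite{H}. Third, it follows that a functional is determined by its second order jet, which bounds the dimension. The last step parallels Kuiper's bound for tight immersions \cite{K}.

Theorem~\ref{B} is only a necessary condition. It leaves open the form of the drift, and it does not cover limits in law of affine processes that are not infinitely divisible, such as Wishart processes.

Section~\ref{s2} fixes the setting. Section~\ref{s3} treats limits of affine processes in general. The three theorems are proved in Section~\ref{s4}, apart from the scalar statement in Theorem~\ref{B}, which is among the applications in Section~\ref{s5}. The appendix contains the converse implication of Theorem~\ref{A}.

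\section{Preliminaries}\label{s2}

We work on $(\Omega,\Fcal,(\Fcal_t)_{t\le T},\P)$ with the usual conditions. The filtration is otherwise arbitrary, so approximating processes may use additional noise. Constants count as Gaussian.

\subsection{Affine processes and their linear functionals}

\begin{definition}\label{family}
A vector space $\Hcal$ of real random variables containing the constants is an \emph{affine family} if the following holds for every $t\le T$.
\begin{enumerate}
\item For all $k$ and $Y\in\Hcal^k$, the conditional characteristic function $\xi\mapsto\E[e^{\ii\xi\cdot Y}\mid\Fcal_t]$ almost surely has no zero in $\R^k$.
\item For $Y\in\Hcal$ we have $\log\E[e^{\ii Y}\mid\Fcal_t]\in\Hcal+\ii\Hcal$. The logarithm is continued from $0$ along $\lambda Y$, $0\le\lambda\le1$.
\end{enumerate}
Given affine families $\Hcal_1,\Hcal_2,\dots$, their \emph{limit family} is the space of limits in probability of sequences $Y_m\in\Hcal_m$. A process $Y$ is \emph{affinely approximable} if the components of all $Y_t$, $t\le T$, lie in one limit family.
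\end{definition}

A limit family is closed under convergence in probability, since it consists of the variables whose distance to $\Hcal_m$ in $L^0$ tends to zero.

Every affine process yields an affine family. Let $\Xi$ be a Markov process, and $\mathcal D$ a vector space of real functions on its state space that contains the constants. Suppose that for each $u\in\mathcal D+\ii\mathcal D$ with real part bounded above,
\[
\E[e^{u(\Xi_t)}\mid\Fcal_s]=e^{\psi(\Xi_s)},\qquad\psi=\psi(s,t,u)\in\mathcal D+\ii\mathcal D,
\]
for all initial states, where $\psi$ is the continuous logarithm. The real part of $\psi$ is again bounded above, so the formula can be iterated. Hence the variables $u(\Xi_t)$, $u\in\mathcal D$, $t\le T$, span an affine family.

\begin{definition}\label{affdiff}
An \emph{affine diffusion} is a continuous $\R^k$-valued semimartingale $\Xi$ with deterministic $\Xi_0$, drift $\int\beta_s\Xi_s\,ds$, and
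$d[u\cdot\Xi,v\cdot\Xi]_s=\alpha_s(u,v)\cdot\Xi_s\,ds$. The matrices $\beta_s$ and the symmetric bilinear maps $\alpha_s:\R^k\times\R^k\to\R^k$ are deterministic, bounded and measurable in $s$. It is \emph{time-homogeneous} if they are constant.
\end{definition}

Constant terms in the characteristics are represented by a coordinate equal to one.

\subsection{Signature SDEs as real-analytic diffusions}

Let $\pi_j$ be the projection on level $j$ of the extended tensor algebra. As in \cite{CST}, an \emph{entire map} is a function $\x\mapsto\sum_j\langle\pi_j\mathbf u,\pi_j\x\rangle$ for which the series converges absolutely at every group-like $\x$. The dilation $\delta_r$ multiplies level $j$ by $r^j$. We write $G^N$ for the group of group-like elements truncated at level $N$, and identify it with a Euclidean space through the logarithm.

\begin{lemma}
Every entire map depends only on the first $N$ levels for some $N$, and is real-analytic on $G^N$.
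\end{lemma}

\begin{proof}
The $j$-th term is a polynomial $P_j$ of degree at most $j$ in the coordinates of $\log\x$. These range over a countable product of lines. By Baire's theorem $\sup_j|P_j|$ is bounded on a nonempty open set, which contains a set restricting only finitely many coordinates. Bounded polynomials are constant, so no $P_j$ depends on the other coordinates.

Convergence at all $\delta_r\x$ gives $|P_j|^{1/j}\to0$ pointwise. By Egorov's theorem the convergence is uniform on a compact set $K$ of positive measure. The Remez inequality \cite{BG} and the Bernstein--Walsh inequality bound $|P_j|$ on any complex ball by $C^j\sup_K|P_j|$. So the series converges uniformly on complex balls.
\end{proof}

Signature SDEs therefore fit into the following setting. Let $J\supset[0,T]$ be an open interval and $O\subset\R^n$ a connected open set. Let $Z$ be a continuous semimartingale in $J\times O$ whose first coordinate is time, with $Z_0$ deterministic. Its drift and diffusion matrix are real-analytic functions of $Z$. Denote its generator by $\Acal$ and set $\Gamma(f,g)=\Acal(fg)-f\Acal g-g\Acal f$. Thus $f(Z)$ has drift $\int\Acal f(Z_s)ds$, and $d[f(Z),g(Z)]_s=\Gamma(f,g)(Z_s)ds$.

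\begin{assumption}\label{hyp}
On a neighbourhood $U$ of $Z_0$ we have $\Acal=V_0+\frac12\sum_{i=1}^dV_i^2$, with real-analytic vector fields whose Lie algebra spans $\R^{1+n}$ at each point.
\end{assumption}

Outside $U$ the diffusion matrix may degenerate, as it does in square-root models. On $U$ we write $\nabla f=(V_1f,\dots,V_df)$, so that $\Gamma(f,g)=\nabla f\cdot\nabla g$.

For \eqref{sig}, choose $N\ge1$ such that $a$, $b$ and the functional under consideration live on $G^N$. Take $Z=\X^{\le N}$ in the time-extended case and $Z_t=(t,\X^{\le N}_t)$ in the autonomous case. Let $D_i$ be the left-invariant vector fields of the letters, with $D_0$ belonging to time ($D_0=\partial_t$ in the autonomous case). Then
\[
\Acal=D_0+\sum_ib_iD_i+\frac12\sum_{i,j}a_{ij}D_iD_j .
\]
If $a(\X_0)$ is positive definite, Assumption~\ref{hyp} holds with $V_i=\sum_j(\sqrt a)_{ji}D_j$ and
\begin{equation}\label{horizontal}
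V_0=D_0+\sum_{i=1}^d\theta_iV_i
\end{equation}
for suitable real-analytic $\theta_i$.

\subsection{Leading terms}

Consider words $I=i_1\cdots i_l$ in the letters $0,\dots,d$. The \emph{noise letters} $1,\dots,d$ have weight one, and $0$ has weight two. Put $V_I=V_{i_1}\cdots V_{i_l}$. Let $g\not\equiv0$ be real-analytic near $z\in U$. By Assumption~\ref{hyp} some $V_Ig(z)$ is nonzero. The least weight $k$ of such a word is the \emph{order} of $g$ at $z$. The \emph{leading term} of $g$ is $c_k(g)$, where
\[
c_k(g)=\sum_{I\text{ of weight }k}V_Ig(z)\,e_I .
\]
Suppose $Z$ is at $z$ at time $t$. Until it leaves $U$, it solves $dZ=V_0\,ds+\sum_iV_i\circ dW^i$ on an extension of the probability space. If $g$ has order at least $k$, the stochastic Taylor formula \cite{BA} and Brownian scaling give
\begin{equation}\label{taylor}
\big(h^{-k/2}g(Z_{t+hs})\big)_{s\ge0}\ \Longrightarrow\ \big(\langle c_k(g),\W_s\rangle\big)_{s\ge0},\qquad h\downarrow0 .
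\end{equation}
Here $\W$ is the signature of $(s,W_s)$. The convergence is in finite dimensional distributions, jointly for finitely many pairs $(g,k)$.

\begin{lemma}\label{chaos}
Let $v\neq0$ be a linear combination of words of the same weight, and let $m$ be the largest number of noise letters in one of its words. Then $\langle v,\W_1\rangle$ is not almost surely zero. If $m\ge2$, it is not Gaussian.
\end{lemma}

\begin{proof}
Passing from Stratonovich to It\^o integrals only adds words with fewer noise letters. So the variable lies in the Wiener chaoses of order at most $m$. Its $m$-th kernel, for the letters $i_1,\dots,i_m$ and times $0=s_0<s_1<\dots<s_{m+1}=1$, is
\[
\sum_{I=0^{n_0}i_10^{n_1}\cdots i_m0^{n_m}}v_I\prod_{j=0}^m\frac{(s_{j+1}-s_j)^{n_j}}{n_j!}.
\]
Since the weight is fixed, this is a homogeneous polynomial in the gaps. It vanishes on the simplex only if all its coefficients vanish. Thus the $m$-th chaos component is nonzero. For $m\ge1$ such a variable exceeds $y$ in modulus with probability at least $\exp(-Cy^{2/m})$ for large $y$ \cite[Theorem 6.12]{J}. For $m\ge2$ this excludes a Gaussian law.
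\end{proof}

\section{Limits of affine processes}\label{s3}

\subsection{Stability under drift and quadratic variation}

If $Y_m\to Y$ in probability, then for each $R>0$
\begin{equation}\label{unif}
\sup_{|\xi|\le R}\big|\E[e^{\ii\xi\cdot Y_m}-e^{\ii\xi\cdot Y}\mid\Fcal_t]\big|\le\E\big[2\wedge R|Y_m-Y|\,\big|\,\Fcal_t\big]\to0\quad\text{in }L^1.
\end{equation}

\begin{proposition}\label{closure}
Let $\Hcal$ be a limit family.
\begin{enumerate}
\item If $Y\in\Hcal$ is integrable, then $\E[Y\mid\Fcal_t]\in\Hcal$.
\item Let $Y$ be a continuous semimartingale with finite variation part $A$. If $Y_t\in\Hcal$ for all $t$, then $A_t\in\Hcal$ and $[Y]_t\in\Hcal$ for all $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
To $Y\in\Hcal$ and a time $t$ associate $\eta(\lambda)=\E[e^{\ii\lambda Y}\mid\Fcal_t]-1$ and $\eta^*=\sup_{|\lambda|\le1}|\eta(\lambda)|$. On $\{\eta^*\le\frac12\}$ the principal logarithm of $1+\eta(1)$ differs from $\eta(1)$ by at most $(\eta^*)^2$. By \eqref{unif} and Definition~\ref{family}(ii), on this event it is a limit in probability of elements of $\Hcal_m+\ii\Hcal_m$. Now suppose that for each $k$ we have finitely many such pairs, with associated functions $\eta_{kj}$, and that
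\begin{equation}\label{array}
\sum_j(\eta_{kj}^*)^2\to0,\qquad\sum_j\eta_{kj}(1)\to\zeta\qquad\text{in probability as }k\to\infty.
\end{equation}
Letting first $m$ and then $k$ tend to infinity, we see that the distance from $\zeta$ to $\Hcal_m+\ii\Hcal_m$ tends to zero. Hence $\zeta\in\Hcal+\ii\Hcal$.

For (i), take $k$ copies of the pair $(Y/k,t)$. Then \eqref{array} holds with $\zeta=\ii\E[Y\mid\Fcal_t]$.

For (ii), take the pairs $(Y_{t_{j+1}}-Y_{t_j},t_j)$ with $t_j=jt/k$. We claim that \eqref{array} holds with $\zeta=\ii A_t-\frac12[Y]_t$, for every continuous semimartingale. Let $K$ be the sum of $[Y]$ and the variation of $A$, and suppose first that $K_T$ is bounded. By It\^o's formula,
\[
\eta_{kj}(\lambda)=\E\Big[\int_{t_j}^{t_{j+1}}e^{\ii\lambda(Y_s-Y_{t_j})}\,d\big(\ii\lambda A-\tfrac12\lambda^2[Y]\big)_s\,\Big|\,\Fcal_{t_j}\Big].
\]
For $|\lambda|\le1$ the integral is bounded by $K_{t_{j+1}}-K_{t_j}$, and $\E\sum_j(K_{t_{j+1}}-K_{t_j})^2\to0$. This gives the first limit in \eqref{array}. By orthogonality of martingale differences, it also allows us to remove the conditional expectations from $\sum_j\eta_{kj}(1)$. The remaining sum converges pathwise to $\zeta$.

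In general, choose a stopping time $\tau$ with $K_{\tau\wedge T}$ bounded and $\P(\tau<T)\le\varepsilon$. On $\{\tau\ge T\}$ the functions $\eta_{kj}$ for $Y$ and for $Y^\tau$ differ by at most $2\P(t_j\le\tau<t_{j+1}\mid\Fcal_{t_j})$. The sum of these errors has expectation at most $2\varepsilon$, which proves the claim.
\end{proof}

\subsection{Characteristic functions without zeros}

Absence of zeros is lost under limits, so we use the following substitute.

\begin{definition}
A random vector is \emph{weakly zero-free} if its characteristic function is a locally uniform limit of continuous functions without zeros. A collection of random variables is weakly zero-free if each finite subcollection is.
\end{definition}

This property is preserved by affine maps and by convergence in law.

\begin{lemma}\label{hudson}
Let $Y$ be a random vector in $\R^r$, and let $N$ be an independent standard Gaussian vector. If $(Y,N,Y\cdot N)$ is weakly zero-free, then $Y$ is Gaussian.
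\end{lemma}

\begin{proof}
The function $F(\zeta)=\E[\exp(\zeta\cdot Y-\frac12|Y|^2)]$ is entire on $\C^r$, with $F(0)>0$ and $|F(\zeta)|\le e^{|\zeta|^2/2}$. Integrating out $N$ gives, for $c,\xi\in\R^r$,
\[
F(c+\ii\xi)=e^{|c|^2/2}\,\E\big[e^{\ii(\xi\cdot Y-c\cdot N+Y\cdot N)}\big].
\]
So $F$ is a locally uniform limit of continuous functions without zeros.

Suppose $F$ has a zero, and restrict $F$ to the complex line through this zero and the origin. Along a small circle around the zero, $F$ has positive winding number. The approximating functions have winding number zero along that circle, a contradiction.

Thus $F=e^q$ with $q$ entire and $\operatorname{Re}q\le|\zeta|^2/2$. By the Borel--Carath\'eodory inequality, $q$ is a polynomial of degree at most two. Now $F(\ii\xi)/F(0)$ is the characteristic function of the law of $Y$ reweighted by $e^{-|y|^2/2}$, so this reweighted law is Gaussian. Hence the law of $Y$ is carried by an affine subspace, on which its density is the exponential of a quadratic polynomial. Such a probability law is Gaussian.
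\end{proof}

\section{Rigidity for signature SDEs}\label{s4}

\subsection{The local obstruction}

\begin{proposition}\label{local}
Let $Z$ start from $z\in U$ at time $t<T$. Let $g\not\equiv0$ and $h_1,\dots,h_r$ be real-analytic near $z$. Suppose that near $z$ the vectors $\nabla h_j$ are linearly independent and $\nabla g$ lies in their span. Suppose that the collection
\[
g(Z_s),\quad h_j(Z_s),\quad\Gamma(g,h_j)(Z_s),\qquad j\le r,\quad t\le s\le t+\varepsilon,
\]
is defined and weakly zero-free for some $\varepsilon>0$. Then each word of the leading term of $g$ that ends in a noise letter contains at most two noise letters.
\end{proposition}

\begin{proof}
A constant rotation of $V_1,\dots,V_d$ changes neither $\Acal$ nor the assertion. After such a rotation and an affine change of the $h_j$, we may assume that $h_j(z)=0$ and that $\nabla h_j(z)$ is the $j$-th unit vector.

Let $k$ be the order of $g$. There is nothing to prove if $k=0$. Otherwise $v_i=c_{k-1}(V_ig)$ is obtained from $c_k(g)$ by keeping the words that end in $i$ and deleting that letter. Put
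\[
F_s=\langle c_k(g),\W_s\rangle,\qquad Y^i_s=\langle v_i,\W_s\rangle .
\]
Then $F$ has martingale part $\sum_i\int Y^i\,dW^i$, and its drift has a continuous density.

By \eqref{taylor}, $h^{-(k-1)/2}\nabla g(Z_{t+h})$ converges in law to $Y_1$. The assumption on the span gives $Y^i_1=0$ for $i>r$. Also $h^{-(k-1)/2}\Gamma(g,h_j)(Z_{t+h})$ converges to $Y^j_1$, and $h^{-1/2}h_j(Z_{t+hs})$ converges to $W^j_s$. These limits hold jointly with that of $h^{-k/2}g(Z_{t+hs})$. Hence the collection of all $F_s$, $W^j_s$ and $Y_1^j$, with $j\le r$, is weakly zero-free.

Write $Y=(Y_1^j)_{j\le r}$. As $\delta\downarrow0$,
\[
\Big(Y,\ \Big(\frac{W^j_{1+\delta}-W^j_1}{\sqrt\delta}\Big)_{j\le r},\ \frac{F_{1+\delta}-F_1}{\sqrt\delta}\Big)\ \Longrightarrow\ (Y,N,Y\cdot N),
\]
with $N$ standard Gaussian and independent of $Y$. By Lemma~\ref{hudson} every $Y_1^i$ is Gaussian. By Lemma~\ref{chaos} every word of $v_i$ has at most one noise letter.
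\end{proof}

\begin{corollary}\label{auto}
In Proposition~\ref{local}, let $Z$ come from an autonomous signature SDE, and let $g$ be independent of time. Then the $1+d+d^2$ numbers $g(z)$, $V_ig(z)$, $V_iV_jg(z)$, $1\le i,j\le d$, are not all zero.
\end{corollary}

\begin{proof}
Let $k$ be the order of $g$. A word $I$ of weight $k$ containing $0$ has length less than $k$. By \eqref{horizontal}, $V_Ig$ is then a combination, with smooth coefficients, of functions $V_{I'}g$ where $I'$ consists of fewer than $k$ noise letters. So $V_Ig(z)=0$. The leading term therefore contains only noise letters, and Proposition~\ref{local} gives $k\le2$.
\end{proof}

\subsection{Limits in probability}

Let $f:J\times O\to\R^q$ be real-analytic. Denote by $\Gcal(f)$ the smallest set of functions that contains $1$ and the components of $f$, and is stable under $\Acal$ and $\Gamma$. This set is countable. Define
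\[
\operatorname{rk}f=\sup_{t\in[0,T]}\ \dim\operatorname{span}\{g(t,\cdot):g\in\Gcal(f)\}.
\]

\begin{theorem}\label{main}
Under Assumption~\ref{hyp} the following are equivalent.
\begin{enumerate}
\item The process $f(Z)$ is affinely approximable.
\item $\operatorname{rk}f\le\binom{n+2}2$.
\item $\operatorname{rk}f<\infty$.
\item $f(Z_t)=u(t)\Xi_t$ for an affine diffusion $\Xi$ and deterministic matrices $u(t)$.
\end{enumerate}
In this case $\Xi$ can be chosen with at most $\operatorname{rk}f$ coordinates. If $Z$ comes from an autonomous signature SDE and $f$ does not depend on time, then moreover $\operatorname{rk}f\le1+d+d^2$, and one can take $\Xi$ time-homogeneous and $u$ constant. Both bounds are sharp.
\end{theorem}

\begin{proof}
Lemma~\ref{converse} gives (iv)$\Rightarrow$(i), and (ii)$\Rightarrow$(iii) is trivial. We prove (i)$\Rightarrow$(ii) in Steps 1 to 3. Write $\Gcal=\Gcal(f)$, and let $\Hcal$ be a limit family containing the components of all $f(Z_t)$. By Proposition~\ref{closure}(ii), polarization and differentiation in time,
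\[
g(Z_s)\in\Hcal\qquad\text{for all }g\in\Gcal,\ s\le T.
\]

\emph{Step 1: choice of a base point.}
Choose $h_1,\dots,h_r\in\Gcal$, with $r\ge0$ maximal, such that $\Delta=\det(\Gamma(h_j,h_l))_{j,l}\not\equiv0$. On $U$ this is the Gram determinant of the $\nabla h_j$, so $r\le d$. On $U\cap\{\Delta\ne0\}$ the $\nabla h_j$ are independent. By maximality their span contains $\nabla g$ for every $g\in\Gcal$. By \eqref{taylor} at $Z_0$ and Lemma~\ref{chaos}, the event $\{Z_t\in U,\ \Delta(Z_t)\ne0\}$ has positive probability for some $t\in(0,T)$.

Consider the regular conditional law of $(Z_s)_{s\ge t}$ given $\Fcal_t$. Almost surely it solves the martingale problem for $\Acal$ started from $Z_t$. Take a finite vector of variables $g(Z_s)$ with $g\in\Gcal$ and rational $s\ge t$. By Definition~\ref{family}(i) and \eqref{unif} along a subsequence, it is almost surely weakly zero-free under the conditional law. There are countably many such vectors, and continuity of paths extends the property to all times $s\ge t$.

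We may thus fix $z\in U$ with $\Delta(z)\ne0$, and a solution started from $z$ at time $t$, under which $\{g(Z_s):g\in\Gcal,\ s\ge t\}$ is weakly zero-free.

\emph{Step 2: leading terms have at most two noise letters.}
Let $\Ucal_t$ be the space of finite sums $\sum_j\varphi_jg_j$, where $g_j\in\Gcal$ and the $\varphi_j$ are germs at $t$ of real-analytic functions of time. It is stable under $\Gamma$. It is also stable under $\Acal$, because $\Acal(\varphi g)=\varphi'g+\varphi\Acal g$. Proposition~\ref{local} applies to each nonzero $g\in\Ucal_t$.

Suppose the leading term of some $g\in\Ucal_t$ contains a word with three or more noise letters. Choose such a $g$ of minimal order $k$. Take a word of $c_k(g)$ with the largest number $m\ge3$ of noise letters. By Proposition~\ref{local} it has the form $I0$. The words $Iii$, $i\ge1$, have weight $k$ and $m+2$ noise letters, so $V_{Iii}g(z)=0$. Therefore
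\[
V_I\Acal g(z)=V_{I0}g(z)\ne0 .
\]
So $\Acal g$ has order $k-2$, and its leading term contains $I$. This contradicts minimality.

\emph{Step 3: counting jets.}
Let $\gamma$ be the integral curve of $V_0$ through $z$. It is a graph over time. Put $M=\binom{n+2}2$ and take any $g_0,\dots,g_M\in\Gcal$. Require that all spatial derivatives of $g=\sum_j\varphi_jg_j$ of order at most two vanish along $\gamma$. These are $M$ linear equations for $M+1$ unknowns over the integral domain of analytic germs at $t$. They have a nonzero solution $(\varphi_j)$.

Let $\mathcal I$ be the ideal of analytic germs at $z$ that vanish on $\gamma$. Then $g\in\mathcal I^3$. Moreover $V_0\mathcal I^l\subset\mathcal I^l$ and $V_i\mathcal I^l\subset\mathcal I^{l-1}$. Hence $V_Ig(z)=0$ for every word with at most two noise letters. By Step 2, $g$ vanishes near $z$. As $O$ is connected, $g(s,\cdot)\equiv0$ for $s$ near $t$.

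For any $x_0,\dots,x_M\in O$, the analytic function $s\mapsto\det(g_j(s,x_l))_{j,l}$ thus vanishes near $t$, and hence on $J$. This proves (ii).

\emph{Step 4: (iii) implies (iv).}
Let $\Ocal$ be the ring of functions that are real-analytic near $[0,T]$. Each nonzero element is a polynomial times a unit, so $\Ocal$ is a principal ideal domain. Let $\Ucal$ be the $\Ocal$-module generated by $\Gcal$, and put $p=\operatorname{rk}f$. Choose $g_1,\dots,g_p\in\Gcal$ and $x_1,\dots,x_p\in O$ with $\det(g_j(\cdot,x_l))\not\equiv0$.

Let $g\in\Ucal$. At all but finitely many times $s$, the function $g(s,\cdot)$ is determined by its values at the $x_l$. So $g\mapsto(g(\cdot,x_l))_l$ embeds $\Ucal$ into $\Ocal^p$. It follows that $\Ucal$ is free with a basis of at most $p$ elements. Let $\Xi$ be this basis evaluated along $Z$. Since $\Ucal$ is stable under $\Acal$ and $\Gamma$, the process $\Xi$ is an affine diffusion. Since $\Ucal$ contains the components of $f$, we obtain (iv).

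\emph{Step 5: the autonomous case and sharpness.}
In the autonomous case, the real span of $\Gcal$ consists of functions that do not depend on time. By Step 1 and Corollary~\ref{auto} it has dimension at most $1+d+d^2$. A basis of it gives a time-homogeneous $\Xi$.

For an $n$-dimensional Brownian motion, the polynomials of degree at most two are stable under $\Acal$ and $\Gamma$. The same holds for the linear functionals of the signature of a $d$-dimensional Brownian motion up to level two. At a positive time these give $\binom{n+2}2$ and $1+d+d^2$ linearly independent random variables. So the bounds cannot be lowered.
\end{proof}

\subsection{Limits in law}

We call a process infinitely divisible if all its finite dimensional distributions are. The next lemma takes the place of Proposition~\ref{closure}.

\begin{lemma}\label{idlemma}
If a continuous $\R^k$-valued semimartingale $Y$ is infinitely divisible, then so is $(Y,[Y^p,Y^q])$ for all $p,q\le k$.
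\end{lemma}

\begin{proof}
Fix $m$. Convolution roots of infinitely divisible laws are unique, and hence consistent. So we may realize the finite dimensional distributions of $Y$ by a sum $Y^{(1)}+\dots+Y^{(m)}$ of i.i.d.\ processes. Let $\tilde Y=\sum_j\tilde Y^{(j)}$ be an independent copy. For a partition $\pi$ of $[0,t]$, let $Q_\pi(x,y)$ be the sum of the products of the increments of $x^p$ and $y^q$. Independent continuous semimartingales have zero covariation. So $Q_\pi(Y,\tilde Y)\to0$ in probability as the mesh tends to zero.

If a sum of $m$ i.i.d.\ variables tends to zero in probability, then so does each term. Indeed, $\varphi^m\to1$ locally uniformly forces $\varphi\to1$ for characteristic functions $\varphi$. By passing to almost surely convergent subsequences, this also applies conditionally. Conditioning on $\tilde Y$ gives $Q_\pi(Y^{(1)},\tilde Y)\to0$. Conditioning then on $Y^{(1)}$ gives $Q_\pi(Y^{(1)},\tilde Y^{(1)})\to0$. Consequently
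\[
Q_\pi(Y,Y)-\sum_{j=1}^mQ_\pi(Y^{(j)},Y^{(j)})\to0\quad\text{in probability.}
\]
Every finite dimensional distribution of $(Y,[Y^p,Y^q])$ is thus a limit of $m$-th convolution powers. The characteristic functions of the roots converge uniformly near the origin, so the roots are tight. The limit is therefore an $m$-th convolution power as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\Ucal$ be the smallest vector space that contains $1$ and the coordinates $x_1,\dots,x_d$ of $X$, and is stable under $\Gamma$. By Lemma~\ref{idlemma}, differentiation in time and induction, $(g_1(Z),\dots,g_k(Z))$ is infinitely divisible for all $g_1,\dots,g_k\in\Ucal$. Infinitely divisible characteristic functions have no zeros. So Corollary~\ref{auto} applies at $z=Z_0$, with $h_j=x_j$, to every nonzero $g\in\Ucal$. Hence $\dim\Ucal\le1+d+d^2$. A basis containing the $x_j$ gives the required process. The case $d=1$ is completed in Corollary~\ref{scalar}.
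\end{proof}

\subsection{Entire solutions of the Riccati equation}

We use two facts from complex analysis.

The first is Siciak's cross theorem \cite{S}, see also \cite[Chapter 5]{JP}. Let $\Lambda\subset\R$ have positive measure, and let $G$ be defined on $(\C\times[0,1])\cup(\Lambda\times\C)$. Suppose $G(\cdot,z)$ is entire for $z\in[0,1]$, and $G(\lambda,\cdot)$ is entire for $\lambda\in\Lambda$. Then, after a polar set is removed from $\Lambda$, the function $G$ extends to an entire function on $\C^2$.

The second concerns subharmonic functions on a planar domain that are locally uniformly bounded above. If a sequence of them tends to $-\infty$ on a nonpolar set, then it does so locally uniformly \cite[Chapter 3]{Ho}. Subsets of $\R$ of positive measure are nonpolar.

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Fix $t$ and $\x$, and set $G(\lambda,z)=\E_{\delta_z\x}[e^{\ii\lambda Y_t}]$ for $z\in[0,1]$. By the tail condition this is entire in $\lambda$. Let $\Lambda$ be the set of positive measure in the hypothesis. For $\lambda\in\Lambda$, the function $G(\lambda,\cdot)$ is the exponential of a power series that converges for all real $z$. So it extends to an entire function without zeros. By the cross theorem we may regard $G$ as entire on $\C^2$.

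On the domain $\Sigma=\{\lambda:G(\lambda,0)\ne0\}$ expand $\partial_zG/G=\sum_jc_j(\lambda)z^j$. The subharmonic functions $\frac1j\log|c_j|$ are locally uniformly bounded above, and tend to $-\infty$ on $\Lambda$. So they tend to $-\infty$ locally uniformly. Thus $\partial_zG/G$ is holomorphic on $\Sigma\times\C$, and $G$ has no zeros there. The same argument applies with the expansion centred at $z=1$. Hence $G(\cdot,0)$ and $G(\cdot,1)$ have the same zeros.

The zero set $N_t\subset\C$ of $\lambda\mapsto\E_\x[e^{\ii\lambda Y_t}]$ is therefore independent of $\x$. The Markov property now gives $N_s\subset N_t$ for $s\le t$, and clearly $N_0=\emptyset$. Suppose $\lambda_0\in N_T$, and take a circle around $\lambda_0$ that misses the discrete set $N_T$. It then misses every $N_t$. By uniform integrability $\E_\x[e^{\ii\lambda Y_t}]$ is jointly continuous in $(t,\lambda)$. By the argument principle, the number of zeros inside the circle does not depend on $t$. This contradicts $N_0=\emptyset$.

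So the characteristic function of $Y_t$ is entire, has no zeros, and has order at most $p/(p-1)$. By Hadamard's theorem it is the exponential of a polynomial. By Marcinkiewicz's theorem \cite{L} this polynomial has degree at most two.
\end{proof}

\section{Concrete specifications}\label{s5}

\subsection{One-dimensional diffusions}

\begin{corollary}\label{scalar}
Let $dX_t=b(X_t)dt+\sqrt{a(X_t)}\,dB_t$, with $a,b$ real-analytic on $\R$ and $a(X_0)>0$. If $X$ is infinitely divisible, then $a$ is affine. The process $X$ is affinely approximable if and only if both $a$ and $b$ are affine.
\end{corollary}

\begin{proof}
The proofs of Theorems~\ref{main} and~\ref{B} use only real-analyticity of the coefficients. Under either hypothesis they give a space $\Ucal\ni1,x$ of dimension at most three that is stable under $\Gamma(g,h)=ag'h'$. If $g\in\Ucal$ is not affine, then $a$, $ag'$ and $a(g')^2$ are linearly independent elements of $\Ucal$. Hence
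\begin{equation}\label{quad}
\Ucal=\{a\,q(g'):q\text{ a polynomial of degree at most two}\}.
\end{equation}

Suppose $a$ is not affine, and take $g=a$ and $w=a'$. By \eqref{quad}, $a=1/q(w)$ and $x=p(w)/q(w)$ with $p,q$ of degree at most two and $q$ not constant. The identity $da/dx=w$ reads $w(p'q-pq')=-q'$. So $q=q_0+q_2w^2$ with $q_2\ne0$, and $p'q-pq'=-q_2$. Subtracting a multiple of $q$ from $p$, we may assume $p=p_0+p_1w$. Then
\[
p'q-pq'=p_1q_0-2p_0q_2w-p_1q_2w^2,
\]
which cannot be a nonzero constant. So $a$ is affine.

If $X$ is affinely approximable, then $\Ucal$ is also stable under $\Acal$ and contains $b$. Suppose $b$ is not affine, and take $g=b$ in \eqref{quad}. Since $1\in\Ucal$, the affine function $a$ has no zero, so it is constant. Then $b',b''\in\Ucal$, and $bb'=\Acal b-\frac12ab''\in\Ucal$. By \eqref{quad}, $b$ is a polynomial of degree one in $b'$. So $b'$ is an exponential function, and $x$ is not a polynomial in $b'$. This contradicts $x\in\Ucal$. The converse follows from Lemma~\ref{converse}.
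\end{proof}

In particular geometric Brownian motion and the Jacobi diffusion are not infinitely divisible processes, and neither is affinely approximable. Both are polynomial processes.

\subsection{Bounded characteristics}

\begin{corollary}
Let $X$ solve \eqref{sig} with $a,b$ bounded and $a(\X_0)$ positive definite. Then $X$ is affinely approximable if and only if $a(\X_t)$ and $b(\X_t)$ are deterministic.
\end{corollary}

\begin{proof}
If $X$ is affinely approximable, the entries of $a(\X_t)$ and $b(\X_t)$ are bounded linear functionals of the affine diffusion built in Theorem~\ref{main}. By Lemma~\ref{converse} their moment generating functions have no complex zeros. Being of exponential type, these have the form $e^{c\lambda}$. Conversely, if the characteristics are deterministic, then $(1,X)$ is an affine diffusion.
\end{proof}

This may be compared with the theorem of Kr\"uhner and Larsson \cite{KL} that finite dimensional affine processes on compact sets have no diffusion part.

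\subsection{The Brownian signature and volatility models}

For a finite linear combination $v$ of words, let $\deg v$ be the largest number of noise letters in one of its words.

\begin{corollary}
The process $\langle v,\W\rangle$ is affinely approximable if and only if $\deg v\le2$.
\end{corollary}

\begin{proof}
Take $Z=\W^{\le N}$, so that $V_i=D_i$ deletes a final letter $i$. The function $\deg$ is a weighted degree on the polynomials on $G^N$. Time has weight zero and every other coordinate has positive weight. The polynomials of degree at most two are stable under $\Acal$ and $\Gamma$, and form a finite dimensional space at each time. So Theorem~\ref{main}(iii) holds if $\deg v\le2$.

Let $g$ have degree $m\ge3$. If all its words with $m$ noise letters end in $0$, then $\Acal g$ also has degree $m$, and these words are shortened by one letter. After finitely many applications of $\Acal$ we may assume that one of them ends in a noise letter. Then $\Gamma(g,g)=\sum_i(V_ig)^2$ has degree $2m-2>m$, as the top terms of real squares cannot cancel. So the degrees in $\Gcal(g)$ are unbounded, and $\operatorname{rk}g=\infty$.
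\end{proof}

\begin{example}[Signature volatility]
Let $d\log S_t=-\frac12\sigma_t^2dt+\sigma_tdB_t$, where $\sigma=\langle v,\W\rangle$ and $B$ is a Brownian motion given by a linear combination of the $W^i$ \cite{AG}. Then $\log S$ is a finite linear functional of $\W$. Its degree is at most two exactly when $\deg v\le1$. So it is affinely approximable if and only if $\sigma$ is an affine functional of the Brownian path, as in the Stein--Stein model.
\end{example}

\begin{example}[Rough Bergomi]
Let $d\log S_t=-\frac12v_tdt+\sqrt{v_t}\,dB_t$, where $v$ is continuous and $\log v_t$ is a deterministic function plus $\int_0^tK(t-s)dW_s$. Here $K(t)=\eta t^{H-1/2}$ with $\eta,H>0$. Suppose $\log S$ is affinely approximable. By Proposition~\ref{closure}, so are $v$ and $\xi_t=\E[v_T\mid\Fcal_t]$. On $[0,T/2]$ the process $(t,\xi_t)$ satisfies Assumption~\ref{hyp}, since $d\xi_t=K(T-t)\xi_t\,dW_t$. But $\Gamma(\xi,\xi^k)=kK(T-t)^2\xi^{k+1}$, so the rank is infinite. This contradicts Theorem~\ref{main}.
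\end{example}

\appendix
\section{Affine diffusions generate affine families}

For time-homogeneous processes on convex state spaces, the transform formula is due to Spreij and Veerman \cite{SV}. The state spaces arising in Theorem~\ref{main} need not be convex, so we give a direct proof of what we use.

\begin{lemma}\label{converse}
Let $\Xi$ be an affine diffusion. The span $\Hcal$ of $1$ and the components of all $\Xi_s$ is an affine family. For $Y\in\Hcal$, the function $\lambda\mapsto\E[e^{\lambda Y}]$ has no zeros in the interior $\Sigma$ of the strip where it converges absolutely.
\end{lemma}

\begin{proof}
Adjoining the constant $1$ and finitely many stopped processes $\Xi_{\cdot\wedge s}$ gives another affine diffusion. So it suffices to treat linear functionals of $\Xi_T$.

\emph{Step 1: the formula for short times.}
There are $\varepsilon,C>0$ with the following property. If $v\in\C^k$ and $(t-s)|v|\le\varepsilon$, then
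\[
-\dot\psi=\beta^\top\psi+\tfrac12\alpha(\psi,\psi),\qquad\psi(t)=v,
\]
has a solution on $[s,t]$ with $|\psi|\le C|v|$. By It\^o's formula, $e^{\psi(r)\cdot\Xi_r}$ is a local martingale. For real data it is a supermartingale. Applying this to multiples of the coordinate vectors, and decreasing $\varepsilon$, we get
\[
\sup_{s\le r\le t}\E\big[e^{3C|v||\Xi_r|}\mid\Fcal_s\big]\le C'e^{C'|v||\Xi_s|}.
\]
So the quadratic variation of the local martingale is integrable on each event $\{|\Xi_s|\le R\}$. Hence
\begin{equation}\label{short}
\E[e^{v\cdot\Xi_t}\mid\Fcal_r]=e^{\psi(r)\cdot\Xi_r},\qquad s\le r\le t.
\end{equation}
In particular $\Xi$ has small exponential moments, and $\Sigma$ contains the imaginary axis.

\emph{Step 2: an integer-valued variable $\nu=v\cdot\Xi_t$, $v\in\R^k$, is constant.}
The drift is linear, so $\E[\nu\mid\Fcal_r]=v(r)\cdot\Xi_r$ with $v(r)$ bounded. Suppose $\nu$ is $\Fcal_r$-measurable. Apply \eqref{short} to $2\pi\ii v(r)$ on $[(r-\delta)^+,r]$, where $\delta>0$ does not depend on $r$. The left side equals one. So the continuous process $\psi\cdot\Xi$ takes values in $2\pi\ii\mathbb Z$, and is constant in time. Thus $\nu$ is $\Fcal_{(r-\delta)^+}$-measurable. After finitely many steps we find $\nu=v(0)\cdot\Xi_0$.

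\emph{Step 3: there are no zeros.}
Let $Y=u\cdot\Xi_T$. Define $G_t(\lambda)=\E[e^{\lambda Y}\mid\Fcal_t]$ through a regular conditional law, so that it is holomorphic on $\Sigma$. By \eqref{short}, outside a null set $G_t'/G_t$ is a deterministic linear function of $\Xi_t$ for all small $\lambda$. Choose $\omega_j$ outside this null set such that the $\Xi_t(\omega_j)$ form a basis for the span of the values that $\Xi_t$ takes outside it. Let $w_j\in\R^k$ be a dual basis. Analytic continuation gives
\begin{equation}\label{logder}
\frac{G_t'}{G_t}(\lambda,\omega)=\sum_j\big(w_j\cdot\Xi_t(\omega)\big)\frac{G_t'}{G_t}(\lambda,\omega_j),\qquad\lambda\in\Sigma.
\end{equation}
Take residues. The zeros of $G_t$ lie in a deterministic countable set, and the multiplicity of each is an integer-valued linear functional of $\Xi_t$. By Step 2 the zero set $N_t$ and the multiplicities are deterministic. The tower property gives $N_t\subset N_0$, and $N_T=\emptyset$.

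For small $\lambda$ the map $t\mapsto G_t(\lambda)$ is continuous in $L^1$, by \eqref{short}. Vitali's theorem for $L^1$-valued functions and Cauchy's formula then give $\E\sup_K|G_s-G_t|\to0$ as $s\to t$, for compact $K\subset\Sigma$. Take a closed disc in $\Sigma$ whose boundary misses $N_0$. By Rouch\'e's theorem the number of zeros of $G_t$ in it is continuous in $t$. It is zero for $t=T$. Hence all $N_t$ are empty. Since $G_0$ is deterministic, the second assertion follows.

\emph{Step 4: the affine family.}
We may now choose the $\omega_j$ such that $G_t(\cdot,\omega_j)$ has no zeros. Integrating \eqref{logder} from $0$ to $\ii$ proves Definition~\ref{family}(ii). For a vector $Y$, the map $\xi\mapsto\log|\E[e^{\ii\xi\cdot Y}\mid\Fcal_t]|$ is continuous in probability. It takes values in the finite dimensional span of the components of $\Xi_t$. So it equals $\ell(\xi)\cdot\Xi_t$ with $\ell$ continuous. By continuity of both sides, almost surely $|\E[e^{\ii\xi\cdot Y}\mid\Fcal_t]|=e^{\ell(\xi)\cdot\Xi_t}$ for all $\xi$. This proves Definition~\ref{family}(i).
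\end{proof}

\end{document}
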